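\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{prop}{\textbf{Proposition}}
\newtheorem{remark}{Remark}
\newcommand{\sinr}{\mathrm{SINR}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ww}{\mathbf{w}}

\begin{document}
\title{Outage of Limited Feedback SDMA in Poisson Networks: A Proof from One Gaussian Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kountouris and Andrews obtained a closed-form outage probability for zero-forcing beamforming with quantized feedback in a Poisson field of interferers. Existing derivations split each channel into a norm and several angles, find their Gamma and Beta laws, and recombine them. In this paper we give a short self-contained proof that uses none of these laws. The event that a channel lies in a quantization cell and the event that a link avoids outage have the same form: one Gaussian power exceeds a weighted sum of others. A single elementary identity handles both, and averaging over the interferer positions completes the proof. The result covers all parameter values under the independence assumptions of the original derivation. We state these assumptions explicitly and show by exact examples that the formula is false if either is dropped.
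\end{abstract}

\section{Introduction}

A multi-antenna transmitter can serve several users at once by space division multiple access (SDMA), provided it knows their channels well enough to separate them. With finite rate feedback the separation is imperfect, and each user receives part of the streams meant for the others. In a decentralized network this leakage adds to the interference from uncoordinated transmitters. Kountouris and Andrews \cite[Theorem 1]{KA} captured both effects in one outage formula for zero-forcing beamforming (ZFBF). Their expressions for throughput, transmission capacity, and ergodic rate are all derived from it.

In this paper we ask how little is needed to prove that formula. It turns out that the exponential tail of a complex Gaussian power, used twice, accounts for all of the fading and all of the quantization.

\subsection{Related Work}

The derivation in \cite{KA} has a single-cell part and a spatial part. The single-cell part writes a leakage gain as a product of a channel norm, a quantization error, and an angular factor. The angular factor has a Beta law, due to Jindal \cite{Jindal}. The other two factors multiply to a Gamma variable under the quantization cell approximation \cite{Muk}, as shown by Yoo, Jindal, and Goldsmith \cite{Yoo}. A Gamma--Beta product identity then gives an exponential law, as in Zhang \emph{et al.} \cite{Zhang}. A second product identity treats the useful signal. The later cellular analysis of Park \emph{et al.} \cite{Park} also separates norms from angles.

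The spatial part applies the Laplace functional of a marked Poisson process, following the Rayleigh fading analysis of \cite{BBM}. The resulting sum of Beta functions appears in Hunter, Andrews, and Weber \cite[Proposition 1]{HAW}. The product formula for outage with fixed Rayleigh interferers is classical; see, e.g., \cite{KB}. Averaging such a product over Poisson positions is the method of Haenggi \cite{Hae} and of Haenggi and Smarandache \cite{HS}, and we follow it here.

Treating the beamforming gains as independent is a common modeling step. It is described as an approximation in \cite{Zhang} for the gains within a cell, and in \cite{HYA,Afify} for the gains from an interfering transmitter.

\subsection{Main Contributions}

First, we prove the outage formula from one lemma about independent Gaussians. Applied to the quantization cell, the lemma shows that the quantization error vector is exactly Gaussian, so the law of a leakage gain is immediate. This fact is equivalent to the Gamma law of \cite{Yoo} together with isotropy, but proving it directly removes the need for both Beta laws, the Gamma law, and both product identities. Applied to the link, the same lemma treats noise, leakage, and network interference in one step. The remaining spatial average is the standard one, which we carry out in full from the definition of a Poisson process. The simplification we claim is this double use of one identity. No result is imported from the works above.

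Second, we make the scope of the formula precise. The proof in \cite{KA} uses two independence assumptions that the theorem statement does not list. We use the same two and no others, and we show that neither can be omitted.

\section{System Model and Preliminaries}
\label{sec:model}

We use the model of \cite{KA}. Each transmitter has $M\geq 2$ antennas and sends $K$ streams, $1\leq K\leq M$, to $K$ single-antenna users with power $\rho=P/K$ per stream. The path loss exponent is $\alpha>2$ and the noise power is $\sigma^2\geq0$. A typical user $k$ lies at distance $d_k>0$ from its own transmitter. The other transmitters form an independent homogeneous Poisson process of intensity $\lambda\geq0$ in $\mathbb{R}^2$, at distances $D_i$ from this user.

The channel from the user's own transmitter is the row vector $\hh_k$, and that from interferer $i$ is $\hh_{ik}$. All channels are independent $\CN(\mathbf{0},\mathbf{I}_M)$ vectors, independent of the positions.

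\subsection{Finite Rate Feedback Model}

Each user reports a unit vector $\hat\hh_k$ using $B$ bits. Users quantize independently, with independently and uniformly rotated codebooks. Under the quantization cell approximation, every cell is a spherical cap. That is, given $\hat\hh_k$, the channel $\hh_k$ is a $\CN(\mathbf{0},\mathbf{I}_M)$ vector conditioned on
\begin{equation}
\sin^2\angle(\hh_k,\hat\hh_k)\leq\delta,\qquad \delta=2^{-\frac{B}{M-1}}.
\label{eq:cell}
\end{equation}

\subsection{Zero-forcing Beamforming}

The transmitter computes unit-norm beams $\ww_1,\ldots,\ww_K$ from the reported directions, with $\hat\hh_k\ww_j=0$ for $j\neq k$. In \cite{KA} these are the normalized columns of the pseudoinverse of the matrix of reported directions. Interferer $i$ forms its beams $\ww_{i1},\ldots,\ww_{iK}$ in the same way for its own users, independently of $\hh_{ik}$. The useful, leakage, and interfering gains are
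\begin{equation*}
S=|\hh_k\ww_k|^2,\qquad Q_j=|\hh_k\ww_j|^2\quad(j\neq k),\qquad G_{i\ell}=|\hh_{ik}\ww_{i\ell}|^2.
\end{equation*}
As in \cite{KA}, their joint law is fixed by two assumptions.
\begin{itemize}
\item[(A1)] The useful gain $S$ is evaluated with a beam that is independent of $\hh_k$.
\item[(A2)] The gains $S$, $Q_j$, $G_{i\ell}$ keep their individual laws, but are taken to be independent of one another and of the positions.
\end{itemize}
The proof in \cite[Appendix A]{KA} uses (A1) when it assigns a Beta$(1,M-1)$ law to $S/\|\hh_k\|^2$. It uses (A2) when it sums the gains as i.i.d.\ exponentials and when it integrates out $S$ separately from the interference. Assumption (A1) holds automatically for $K=M$, since the other users' directions then determine $\ww_k$ up to a phase.

\subsection{Performance Metric}

For a target $\beta_k>0$, the outage probability is $\mathcal{F}^{(k)}(\beta_k,\alpha)=\Pb(\sinr_k\leq\beta_k)$, where the signal-to-interference-plus-noise ratio is
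\begin{equation}
\sinr_k=\frac{d_k^{-\alpha}S}{\sigma^2/\rho+d_k^{-\alpha}\sum_{j\neq k}Q_j+\sum_iD_i^{-\alpha}\sum_{\ell=1}^KG_{i\ell}}.
\label{eq:sinr}
\end{equation}

\section{ZFBF Performance Analysis}

In this section we state the outage formula and the identity from which it follows.

\subsection{Outage Probability}

\begin{theorem}[Kountouris and Andrews]
\label{th:main}
\textit{In the model of Section~\ref{sec:model}, including (A1) and (A2),
\begin{equation}
\mathcal{F}^{(k)}(\beta_k,\alpha)=1-\frac{e^{-\lambda\mathcal{I}_K\zeta_k^{2/\alpha}}\,e^{-\sigma^2\zeta_k/\rho}}{(1+\beta_k\delta)^{K-1}},
\label{eq:main}
\end{equation}
where $\zeta_k=\beta_kd_k^\alpha$,
\begin{equation*}
\mathcal{I}_K=\frac{2\pi}{\alpha}\sum_{m=0}^{K-1}\binom{K}{m}\mathsf{B}\left(m+\frac2\alpha,\,K-m-\frac2\alpha\right),
\end{equation*}
and $\mathsf{B}(x,y)=\int_0^1t^{x-1}(1-t)^{y-1}\,\mathrm{d}t$.}
\end{theorem}
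\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

The proof consists of two applications of the next lemma, followed by a spatial average.

\begin{lemma}
\label{lem}
\textit{Let $z_0,\ldots,z_n$ be i.i.d.\ $\CN(0,1)$ and let $b,c_1,\ldots,c_n\geq0$. The event
\begin{equation*}
A=\Big\{|z_0|^2\geq b+\sum_{m=1}^nc_m|z_m|^2\Big\}
\end{equation*}
has probability $e^{-b}\prod_{m=1}^n(1+c_m)^{-1}$. Given $A$, the variables $z_1,\ldots,z_n$ are independent, with $z_m\sim\CN\big(0,(1+c_m)^{-1}\big)$.}
\end{lemma}
\begin{IEEEproof}
Since $\Pb(|z_0|^2\geq x)=e^{-x}$ for $x\geq 0$, the density of $(z_1,\ldots,z_n)$ multiplied by $\Pb(A\mid z_1,\ldots,z_n)$ is
\begin{equation*}
e^{-b}\prod_{m=1}^n\frac{1}{\pi}e^{-(1+c_m)|z_m|^2}.
\end{equation*}
This is the stated probability times the stated Gaussian density.
\end{IEEEproof}

\begin{remark}
Every unwanted stream, whether from the user's own transmitter or from another, contributes one factor $(1+c)^{-1}$ to the success probability given the positions. Here $c$ is $\beta_k$ times the ratio of its mean received power to that of the useful stream. The denominator of \eqref{eq:main} collects the $K-1$ streams with $c=\beta_k\delta$.
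\end{remark}

\begin{remark}
The case $M=2$ needs no separate treatment, although the Beta$(1,M-2)$ law used in earlier derivations degenerates there. For $M=K=1$ there is no leakage, and the same proof gives \eqref{eq:main} with denominator one.
\end{remark}

\section{Effect of the Independence Assumptions}

In this section we show that (A1) and (A2) must be read as hypotheses of Theorem~\ref{th:main}. This is not needed for its proof.

\begin{prop}
\label{prop}
\textit{Let $\lambda=0$, and compute \eqref{eq:sinr} from the actual pseudoinverse beams and channels, without imposing (A1) or (A2).
\begin{itemize}
\item[(i)] Let $M=K=2$, $\sigma^2=0$, and $\beta_k\delta<1$. Then (A1) holds, but the outage probability is $\beta_k\delta/2$, whereas \eqref{eq:main} gives $\beta_k\delta/(1+\beta_k\delta)$.
\item[(ii)] Let $K=1$, $B>0$, and $\sigma^2>0$. Then (A2) holds trivially, but \eqref{eq:main} fails for some $\beta_k$.
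\end{itemize}}
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:prop}.
\end{IEEEproof}

Thus \eqref{eq:main} is exact for the decoupled model in which it was derived, but it is only an approximation for the fully coupled system. No proof can establish it there as an identity.

\section{Conclusions}

We gave a short proof of the outage formula for limited feedback ZFBF in Poisson networks. One Gaussian identity describes both the quantization cell and the success event, which makes the usual decomposition into norms and angles unnecessary. We also showed that the two independence assumptions behind the formula cannot be dropped. Bounding the error they introduce for general $M$ and $K$ is a natural next step.

\appendices

\section{Proof of Theorem~\ref{th:main}}
\label{app:main}

Write $\beta=\beta_k$, $\zeta=\zeta_k$, and $a=2/\alpha\in(0,1)$.

\emph{Step 1: the quantization cell.} Condition on the reported directions, which fixes the beams. Choose orthonormal coordinates with $\hat\hh_k=(1,0,\ldots,0)$, and write $\hh_k=(z_0,\ldots,z_{M-1})$. The cell \eqref{eq:cell} is the event
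\begin{equation}
|z_0|^2\geq(\delta^{-1}-1)\sum_{m=1}^{M-1}|z_m|^2.
\label{eq:cone}
\end{equation}
By Lemma~\ref{lem}, $z_1,\ldots,z_{M-1}$ are i.i.d.\ $\CN(0,\delta)$ given this event. For $j\neq k$, the unit vector $\ww_j$ has first coordinate zero, so $\hh_k\ww_j\sim\CN(0,\delta)$.

Now remove the conditioning. Each $\hh_{ik}\ww_{i\ell}$, and by (A1) also $\hh_k\ww_k$, is the projection of a $\CN(\mathbf{0},\mathbf{I}_M)$ vector on an independent unit vector, and hence is $\CN(0,1)$. By (A2), the variables $S$, $Q_j/\delta$, $G_{i\ell}$ are therefore distributed as the squared moduli of i.i.d.\ $\CN(0,1)$ variables.

\emph{Step 2: the success event.} For $0<R\leq\infty$, put
\begin{equation*}
Y_R=\frac{\sigma^2\zeta}{\rho}+\beta\delta\sum_{j\neq k}\frac{Q_j}{\delta}+\sum_{i:\,D_i\leq R}\zeta D_i^{-\alpha}\sum_{\ell=1}^KG_{i\ell}.
\end{equation*}
By \eqref{eq:sinr}, the link avoids outage when $S>Y_\infty$. A tie has probability zero, because $S$ is continuous and independent of $Y_\infty$. Since $Y_R\uparrow Y_\infty$, it follows that
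\begin{equation}
1-\mathcal{F}^{(k)}(\beta,\alpha)=\lim_{R\to\infty}\Pb(S\geq Y_R).
\label{eq:lim}
\end{equation}
Given the positions and a finite $R$, the event $S\geq Y_R$ has the form in Lemma~\ref{lem}. With $t(r)=(1+\zeta r^{-\alpha})^{-1}$, we obtain
\begin{equation}
\Pb(S\geq Y_R)=\frac{e^{-\sigma^2\zeta/\rho}}{(1+\beta\delta)^{K-1}}\;\Eb\prod_{i:\,D_i\leq R}t(D_i)^K.
\label{eq:prod}
\end{equation}

\emph{Step 3: the positions.} The number $N$ of interferers within distance $R$ is Poisson with mean $\lambda\pi R^2$, and given $N$ they are i.i.d.\ uniform in the disc. With $q=R^{-2}\int_0^Rt(r)^K\,2r\,\mathrm{d}r$, the expectation in \eqref{eq:prod} is
\begin{equation*}
\Eb\,q^N=e^{-\lambda\pi R^2(1-q)}=\exp\Big(-\lambda\pi\int_0^R\big(1-t(r)^K\big)\,2r\,\mathrm{d}r\Big).
\end{equation*}
Let $R\to\infty$ and take $t$ as the variable of integration, so that $r^2=\zeta^a\big(t/(1-t)\big)^a$. The binomial theorem gives $1-t^K=\sum_{m=0}^{K-1}\binom Kmt^m(1-t)^{K-m}$. Hence
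\begin{equation*}
\pi\int_0^\infty\big(1-t(r)^K\big)\,2r\,\mathrm{d}r
=\pi a\,\zeta^a\int_0^1(1-t^K)\,t^{a-1}(1-t)^{-a-1}\,\mathrm{d}t
=\mathcal{I}_K\,\zeta^a,
\end{equation*}
where each Beta integral converges because $0<a<1$. Together with \eqref{eq:lim} and \eqref{eq:prod}, this is \eqref{eq:main}. \hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop}}
\label{app:prop}

(i) Applying Lemma~\ref{lem} to \eqref{eq:cone}, with any $x\in(0,1]$ in place of $\delta$, shows that the squared sine of the angle between an isotropic direction in $\mathbb{C}^2$ and a fixed one is uniform on $[0,1]$. Within the cell, therefore, $\sin^2\angle(\hh_k,\hat\hh_k)=\delta V$ with $V$ uniform on $[0,1]$. The other user's beam spans the null space of $\hat\hh_k$, so the leakage gain is $\|\hh_k\|^2\delta V$.

The beam $\ww_k$ spans the null space of the other user's reported direction. Up to a phase, it is thus isotropic and independent of $(\hh_k,\hat\hh_k)$. Hence $S=\|\hh_k\|^2U$ with $U$ uniform on $[0,1]$ and independent of $V$. The norm cancels in \eqref{eq:sinr}, and
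\begin{equation*}
\Pb(\sinr_k\leq\beta_k)=\Pb(U\leq\beta_k\delta V)=\beta_k\delta/2.
\end{equation*}

(ii) For $K=1$ the pseudoinverse gives $\ww_k=\hat\hh_k^{\rm H}$, so $S=|z_0|^2$ in the coordinates of Step~1. The cell restricts only the direction of $\hh_k$, so $\Eb\|\hh_k\|^2=M$ within it. By Lemma~\ref{lem},
\begin{equation*}
\Eb S=M-(M-1)\delta>1.
\end{equation*}
If \eqref{eq:main} held for every $\beta_k$, then $S$ would be exponential with mean one, a contradiction. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{KA} M.~Kountouris and J.~G. Andrews, ``Downlink SDMA with limited feedback in interference-limited wireless networks,'' arXiv:1103.0561, 2011.

\bibitem{Jindal} N.~Jindal, ``MIMO broadcast channels with finite-rate feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~11, 2006.

\bibitem{Muk} K.~K. Mukkavilli, A.~Sabharwal, E.~Erkip, and B.~Aazhang, ``On beamforming with finite rate feedback in multiple-antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~10, 2003.

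\bibitem{Yoo} T.~Yoo, N.~Jindal, and A.~Goldsmith, ``Multi-antenna downlink channels with limited feedback and user selection,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~25, no.~7, 2007.

\bibitem{Zhang} J.~Zhang, R.~W. Heath Jr., M.~Kountouris, and J.~G. Andrews, ``Mode switching for MIMO broadcast channel based on delay and channel quantization,'' arXiv:0812.3120, 2008.

\bibitem{Park} J.~Park, N.~Lee, J.~G. Andrews, and R.~W. Heath Jr., ``On the optimal feedback rate in interference-limited multi-antenna cellular systems,'' arXiv:1511.07499, 2015.

\bibitem{BBM} F.~Baccelli, B.~B{\l}aszczyszyn, and P.~M\"uhlethaler, ``An Aloha protocol for multihop mobile wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~2, 2006.

\bibitem{HAW} A.~M. Hunter, J.~G. Andrews, and S.~Weber, ``Transmission capacity of ad hoc networks with spatial diversity,'' arXiv:cs/0702044, 2007.

\bibitem{KB} S.~Kandukuri and S.~Boyd, ``Optimal power control in interference-limited fading wireless channels with outage-probability specifications,'' \emph{IEEE Trans. Wireless Commun.}, vol.~1, no.~1, 2002.

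\bibitem{Hae} M.~Haenggi, ``Diversity loss due to interference correlation,'' arXiv:1204.4498, 2012.

\bibitem{HS} M.~Haenggi and R.~Smarandache, ``Diversity polynomials for the analysis of temporal correlations in wireless networks,'' arXiv:1306.1556, 2013.

\bibitem{HYA} K.~Hosseini, W.~Yu, and R.~S. Adve, ``A stochastic analysis of network MIMO systems,'' arXiv:1604.01469, 2016.

\bibitem{Afify} L.~H. Afify, H.~ElSawy, T.~Y. Al-Naffouri, and M.-S. Alouini, ``Unified stochastic geometry model for MIMO cellular networks with retransmissions,'' arXiv:1604.02960, 2016.

\end{thebibliography}
\end{document}
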